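\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of uniqueness for stochastic continuity equations
under the Ladyzhenskaya--Prodi--Serrin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Neves and Olivera that bounded weak
solutions of the stochastic continuity equation are unique when the drift satisfies the
Ladyzhenskaya--Prodi--Serrin condition. The proof is one $H^{-1}$ energy estimate for the
deterministic function $\E[u(t,x)u(t,y)]$. It uses no stochastic flow, no dual equation
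and no regularization. The filtration is arbitrary, the critical exponents are allowed,
and nothing is assumed on the divergence.
\end{abstract}

\section{Introduction}

This note concerns uniqueness for the Cauchy problem
\begin{equation}\label{SCE}
\left\{
\begin{aligned}
&du+\dive(b\,u)\,dt+\nabla u\circ dB_t=0\quad\text{in } U_T=[0,T]\times\R^d,\\
&u|_{t=0}=u_0\in L^\infty(\R^d).
\end{aligned}
\right.
\end{equation}
Here $d\ge1$, the drift $b:U_T\to\R^d$ is deterministic, $B$ is a $d$-dimensional
Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, and
$\circ$ denotes Stratonovich integration. The filtration may be larger than the one
generated by $B$.

\medskip
Without noise, the uniqueness theorems of DiPerna, Lions \cite{DL} and Ambrosio
\cite{Amb} require one weak derivative of $b$. Flandoli, Gubinelli and Priola \cite{FGP}
showed that with noise one can treat H\"older drifts. Neves and Olivera
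\cite[Theorem 2.1]{NO} then proved uniqueness of bounded weak solutions when $\dive b=0$
and the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{LPS}
\begin{gathered}
b\in L^q\big(0,T;L^p(\R^d;\R^d)\big),\\
2\le p<\infty,\qquad 2<q<\infty,\qquad \frac dp+\frac2q\le1
\end{gathered}
\end{equation}
holds with $d/p+2/q<1$. Our purpose is to give a short and self-contained proof of their
theorem.

\medskip
The proof in \cite{NO} composes the solution with the stochastic characteristics. It
rests on the strong solvability theorem of Krylov, R\"ockner \cite{KR} and on the gradient
estimates for the flow due to Fedrizzi, Flandoli \cite{FF}.

The work closest to ours is that of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM},
who avoid these two results. They already allow equality in \eqref{LPS} and, for the
continuity equation, an arbitrary divergence. They smooth the drift, solve the backward
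transport equation by the theory of smooth stochastic flows, and estimate a parabolic
system for the moments of the gradient of its solution. They then pass to the limit in a
pathwise duality formula. Kinzebulatov, Sem\"enov, Song \cite{KSS} adapted this method to
form-bounded drifts, and Luo, Zhao \cite{LZ} recently extended the moment estimates to
multiplicative noise. The arguments by Wiener chaos \cite{M1} or by stochastic exponentials
\cite{FNO} apply to solutions adapted to the Brownian filtration, so they do not give the
full statement of \cite{NO}.

\medskip
We estimate the weak solution directly. The function $w(t,x,y)=\E[u(t,x)u(t,y)]$ solves
\[
\partial_tw+\dive_x\big(b(t,x)w\big)+\dive_y\big(b(t,y)w\big)
=\tfrac12\sum_{i=1}^d D_i^2w,\qquad D_i=\partial_{x_i}+\partial_{y_i}.
\]
This equation diffuses in only $d$ of the $2d$ directions. However, $b(t,x)$ does not
depend on $y$, so in an integral against $b(t,x)$ a derivative $\partial_{y_i}$ contributes
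nothing and $\partial_{x_i}$ may be replaced by $D_i$. In the $H^{-1}$ energy identity the
drift multiplies exact derivatives. Hence the degenerate diffusion controls the drift,
and Gronwall's lemma finishes the proof. The other tools are It\^o's product rule,
Plancherel's theorem and the Gagliardo--Nirenberg inequality.

\medskip
The ingredients have precedents. The closed equation for $w$ goes back to Kraichnan
\cite{Kra}. The two-point motion is central in Le Jan, Raimond \cite{LJR}, and, as far as
we recall, doubled variables are also combined with duality in Maurelli's thesis
\cite{M2}. We claim no novelty for the reduction to $w$. Testing a degenerate equation
with a resolvent of the Laplacian is the method of Brezis, Crandall \cite{BC}; see also
\cite{BR}, and see \cite{CM} for $H^{-1}$ estimates with rough transport noise. The idea of
handling \eqref{LPS} by an energy estimate for expected values comes from \cite{BFGM}.
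What we add is the observation that the $H^{-1}$ estimate for $w$ closes, and that it is
valid for a merely bounded $w$, so that no auxiliary evolution problem has to be solved.

\medskip
The remainder of this section fixes the notion of solution and records the one
consequence of \eqref{LPS} that we need. Uniqueness is proved in Section 2. Section 3
derives a stability bound from the same estimate, and Section 4 comments on the scope of
the argument.

\subsection{Weak solutions}

Repeated indices $i$ are summed from $1$ to $d$, and $\|\cdot\|_r$ is the $L^r$ norm in
the space variables. We use the notion of solution of \cite[Definition 1.1]{NO}.

\begin{definition}\label{def}
A process $u\in L^\infty(U_T\times\Omega)$ is a weak $L^\infty$-solution of \eqref{SCE}
if, for every $\vp\in C_c^\infty(\R^d)$, the process $\int u(t,x)\vp(x)\,dx$ admits a
modification $u_t(\vp)$ that is a continuous $\mathcal F_t$-semimartingale and satisfies
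\[
u_t(\vp)=\int u_0\vp\,dx+\int_0^t\!\!\int u\,b\cdot\nabla\vp\,dx\,ds
+\int_0^tu_s(\partial_i\vp)\circ dB^i_s .
\]
\end{definition}

The same identity with $\partial_i\vp$ in place of $\vp$ gives the covariation
$[u(\partial_i\vp),B^i]_t=\int_0^tu_s(\Delta\vp)\,ds$. Thus the It\^o form of the equation is
\begin{equation}\label{Ito}
u_t(\vp)=\int u_0\vp\,dx
+\int_0^t\!\!\int u\,\big(b\cdot\nabla\vp+\tfrac12\Delta\vp\big)\,dx\,ds
+\int_0^tu_s(\partial_i\vp)\,dB^i_s .
\end{equation}

Condition \eqref{LPS} enters only through the following standard bound.

\begin{lemma}\label{lem}
Assume \eqref{LPS}. For every $\ve>0$ there is a nonnegative $g_\ve\in L^1(0,T)$ such
that, for a.e.\ $t$ and all $f\in H^1(\R^d)$,
\begin{equation}\label{form}
\|b(t)f\|_2^2\le\ve\|\nabla f\|_2^2+g_\ve(t)\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=d/p\in(0,1)$ and $1/r=1/2-1/p$. The Gagliardo--Nirenberg inequality
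\cite{Nir} states that $\|f\|_r\le C_{d,p}\|f\|_2^{1-\theta}\|\nabla f\|_2^\theta$. (The
value $r=\infty$ occurs only for $p=2$, $d=1$, where it is admissible.) By the
inequalities of H\"older and Young,
\[
\|b(t)f\|_2^2\le\|b(t)\|_p^2\|f\|_r^2
\le\ve\|\nabla f\|_2^2+C_{d,p,\ve}\|b(t)\|_p^{2/(1-\theta)}\|f\|_2^2 ,
\]
and $2/(1-\theta)\le q$ by \eqref{LPS}.
\end{proof}

\section{Uniqueness}

For functions of $(x,y)\in\R^{2d}$, the operators $\nabla$, $\dive$ and $\Delta$ act on
all $2d$ variables, and $\iint$ is the integral over $\R^{2d}$. We write
$D=(D_1,\dots,D_d)$, where $D_i=\partial_{x_i}+\partial_{y_i}$. The constants $C$ and $C_0$
depend only on $d$.

\begin{theorem}\label{uni}
Assume \eqref{LPS}. Then two weak $L^\infty$-solutions of \eqref{SCE} with the same
initial datum agree a.e.\ in $\R^d\times\Omega$, for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let $u$ be the difference of the two solutions. It satisfies \eqref{Ito} with $u_0=0$.

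\medskip
1. \emph{The two-point equation.} Put
\[
w(t,x,y)=\E[u(t,x)u(t,y)],\qquad \beta(t,x,y)=\big(b(t,x),b(t,y)\big)\in\R^{2d}.
\]
Let $\phi(x,y)=\vp(x)\chi(y)$ with $\vp,\chi\in C_c^\infty(\R^d)$. Apply It\^o's product
rule to $u_t(\vp)u_t(\chi)$. The stochastic integrals have bounded integrands, hence mean
zero, and the covariation term is $\int_0^tu_s(\partial_i\vp)u_s(\partial_i\chi)\,ds$. Since
$\frac12\Delta_x+\frac12\Delta_y+\partial_{x_i}\partial_{y_i}=\frac12D_iD_i$, we obtain, for
every $t$,
\begin{equation}\label{two}
\E[u_t(\vp)u_t(\chi)]
=\int_0^t\!\!\iint w\,\big(\tfrac12D_iD_i\phi+\beta\cdot\nabla\phi\big)\,ds .
\end{equation}
For a.e.\ $t$ the function $u(t)$ is essentially bounded, and then the left side equals
$\iint w(t)\phi$.

As $w$ need not decay at infinity, we insert a weight. Let
\[
\rho(x)=e^{-\sqrt{1+|x|^2}},\qquad R(x,y)=\rho(x)\rho(y),\qquad W=Rw,
\]
and define $A\phi=R^{-1}(\frac12D_iD_i+\beta\cdot\nabla)(R\phi)$. Explicitly,
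\begin{equation}\label{A}
A\phi=\tfrac12D_iD_i\phi+\big[k_iD_i\phi+m\phi\big]
+\big[\beta\cdot\nabla\phi+(c(t,x)+c(t,y))\phi\big].
\end{equation}
Here $k_i=D_iR/R$ and $m=D_iD_iR/(2R)$ are bounded with bounded gradients, and
$c=b\cdot\nabla\rho/\rho$ satisfies $|c|\le|b|$.

Since $w$ is bounded, $W\in L^\infty(0,T;L^2)$. Moreover $\beta W\in L^2(0,T;L^2)$, by
\eqref{form} with $f=\rho$. Therefore $\langle F(t),\phi\rangle=\iint W A\phi$ defines an
element $F$ of $L^2(0,T;H^{-2}(\R^{2d}))$. Now use \eqref{two} with $\rho\vp$ and
$\rho\chi$. The products $\vp(x)\chi(y)$ span a dense subspace of $H^2(\R^{2d})$, so
\begin{equation}\label{W}
W(t)=\int_0^tF(s)\,ds\quad\text{in }H^{-2}(\R^{2d}),\ \text{for a.e. }t.
\end{equation}

\medskip
2. \emph{The energy identity.} Set
\[
\psi=(1-\Delta)^{-1}W\in L^\infty(0,T;H^2(\R^{2d})),\qquad\Psi=(\psi,\nabla\psi),
\]
so that $\|\Psi\|_2=\|W\|_{H^{-1}}$. Taking Fourier transforms in \eqref{W}, we find
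\[
|\widehat W(t,\xi)|^2
=2\,\mathrm{Re}\int_0^t\widehat F(s,\xi)\,\overline{\widehat W(s,\xi)}\,ds
\quad\text{for a.e. }(t,\xi).
\]
Divide by $1+|\xi|^2$ and integrate in $\xi$. Fubini's theorem applies because
$\widehat F/(1+|\xi|^2)$ and $\widehat W$ are square integrable in $(s,\xi)$. This gives
\begin{equation}\label{energy}
\|\Psi(t)\|_2^2=2\int_0^t\!\!\iint W A\psi\,ds\quad\text{for a.e. }t.
\end{equation}

\medskip
3. \emph{Only the derivatives $D\Psi$ appear.} Fix a time, outside a null set, and
consider the three parts of \eqref{A}. Recall that $W=\psi-\Delta\psi$. For the first
part, Plancherel's theorem gives
\[
\iint W\,D_iD_i\psi=-\|D\Psi\|_2^2 .
\]
The second part, $h=k_iD_i\psi+m\psi$, satisfies $|h|+|\nabla h|\le C(|\Psi|+|D\Psi|)$, so
\[
\iint Wh=\iint(\psi h+\nabla\psi\cdot\nabla h)\le C\iint|\Psi|\,(|\Psi|+|D\Psi|).
\]
For the third part, which contains the drift, we use the classical identities
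\begin{equation}\label{stress}
\begin{aligned}
W\psi&=|\Psi|^2-\dive(\psi\nabla\psi),\\
W\partial_j\psi&=\tfrac12\partial_j|\Psi|^2-\dive(\partial_j\psi\,\nabla\psi),
\qquad j=1,\dots,2d.
\end{aligned}
\end{equation}
Apart from $|\Psi|^2$, the right sides are linear combinations of first derivatives of
products $Q$ of two components of $\Psi$. Since $\Psi\in H^1$, each such $Q$ belongs to
$W^{1,1}(\R^{2d})$, and $|D_iQ|\le2|\Psi||D\Psi|$. For a.e.\ $x$ we have
\[
\int\partial_{y_i}Q\,dy=0,\qquad\text{hence}\qquad
\int\partial_{x_i}Q\,dy=\int D_iQ\,dy .
\]
Integrating \eqref{stress} in $y$ therefore gives the key estimate
\begin{equation}\label{key}
\Big|\int W\,\Psi\,dy\Big|\le C\int|\Psi|\,(|\Psi|+|D\Psi|)\,dy\quad\text{for a.e. }x,
\end{equation}
and the same holds with $x$ and $y$ exchanged.

Each term in the third part of $A\psi$ is a component of $\Psi$ times a coefficient that
is bounded by $|\beta|$ and depends on only one of $x$ and $y$. Its product with $W$ is
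integrable, because $\beta W\in L^2$. We integrate first in the variable on which the
coefficient does not depend, and apply \eqref{key}. Adding the three parts and using
Young's inequality, we get
\begin{equation}\label{sum}
\begin{aligned}
\iint WA\psi&\le-\tfrac12\|D\Psi\|_2^2+C\iint(1+|\beta|)\,|\Psi|\,(|\Psi|+|D\Psi|)\\
&\le-\tfrac14\|D\Psi\|_2^2+C_0\iint(1+|\beta|^2)\,|\Psi|^2 .
\end{aligned}
\end{equation}

\medskip
4. \emph{Conclusion.} For a.e.\ $z\in\R^d$, the function $x\mapsto\Psi(x,x+z)$ belongs to
$H^1(\R^d)$ and has gradient $(D\Psi)(x,x+z)$. Apply \eqref{form} to its components and
integrate in $z$:
\[
\iint|b(t,x)|^2|\Psi|^2\le\ve\|D\Psi\|_2^2+g_\ve(t)\|\Psi\|_2^2 .
\]
By symmetry the same bound holds with $b(t,y)$. With $\ve=1/(8C_0)$, inequality
\eqref{sum} becomes
\begin{equation}\label{closed}
\iint WA\psi\le\gamma(t)\|\Psi\|_2^2,\qquad\gamma=C_0(1+2g_\ve)\in L^1(0,T).
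\end{equation}
The function $t\mapsto\|\Psi(t)\|_2$ is essentially bounded, so \eqref{energy},
\eqref{closed} and Gronwall's lemma give $\Psi=0$. Hence $w=0$ almost everywhere.

Now \eqref{two} with $\chi=\vp$ shows that $\E[u_t(\vp)^2]=0$ for \emph{every}
$t\in[0,T]$. Letting $\vp$ run through a countable family that separates locally
integrable functions, we conclude that $u(t)=0$ a.e.\ in $\R^d\times\Omega$.
\end{proof}

\section{Stability}

The same estimate controls the dependence on the initial datum and on the drift. The
latter question is raised in \cite[Remark 3.2]{NO}. Related results are
\cite[Theorem 1(ii)]{KSS} and, for the characteristics, \cite{GL}.

\begin{theorem}\label{stab}
Let $b$ satisfy \eqref{LPS} and let $\rho\tilde b\in L^2(U_T;\R^d)$. Let $u$ and
$\tilde u$ be weak $L^\infty$-solutions with data $(b,u_0)$ and $(\tilde b,\tilde u_0)$,
and suppose that $u,\tilde u,u_0,\tilde u_0$ are bounded by $M$. Then, for all
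$\vp\in C_c^\infty(\R^d)$ and $t\in[0,T]$,
\[
\E|u_t(\vp)-\tilde u_t(\vp)|^2\le
K\Big(M\|\rho(u_0-\tilde u_0)\|_{H^{-1}}+M^2\|\rho(b-\tilde b)\|_{L^2(U_T)}\Big),
\]
where $K$ depends only on $\vp,d,p,q,T$ and the norm of $b$ in \eqref{LPS}.
\end{theorem}

\begin{proof}
1. Let $v=u-\tilde u$, $v_0=u_0-\tilde u_0$ and $a=b-\tilde b$. Then $v$ satisfies
\eqref{Ito} with the additional term $\int_0^t\!\int\tilde u\,a\cdot\nabla\vp\,dx\,ds$.
Define $W,F,\psi,\Psi$ from $v$ as in Section 2. Step 1 there now gives
$W(t)=W_0+\int_0^t(F+G)\,ds$, where $W_0=R\,v_0(x)v_0(y)$ and
\[
\langle G,\phi\rangle=\iint\Big(\E[\tilde u(x)v(y)]\,a(x)\cdot\nabla_x(R\phi)
+\E[v(x)\tilde u(y)]\,a(y)\cdot\nabla_y(R\phi)\Big).
\]
By the Cauchy--Schwarz inequality, $\|G(t)\|_{H^{-1}}\le CM^2\|\rho a(t)\|_2$. By
Plancherel's theorem,
$\|W_0\|_{H^{-1}}\le\|\rho v_0\|_2\|\rho v_0\|_{H^{-1}}\le CM\|\rho v_0\|_{H^{-1}}$.

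\medskip
2. The computation leading to \eqref{energy}, together with \eqref{closed}, yields for
a.e.\ $t$
\[
\|\Psi(t)\|_2^2\le\|W_0\|_{H^{-1}}^2+\int_0^T\|G\|_{H^{-1}}^2\,ds
+\int_0^t(2\gamma+1)\|\Psi\|_2^2\,ds .
\]
With $\phi=\vp(x)\vp(y)/R$ we have
$\E[v_t(\vp)^2]=\iint W(t)\phi\le\|\Psi(t)\|_2\|\phi\|_{H^1}$. Gronwall's lemma gives the
claim for a.e.\ $t$. It extends to every $t$ by continuity of $v_t(\vp)$ and Fatou's lemma.
\end{proof}

\section{Final comments}

1. The proof of Theorem \ref{uni} uses \eqref{form} only for the value $\ve=1/(8C_0)$.
It therefore covers, without change, all drifts that are form-bounded with a small enough
bound, the type of condition studied in \cite{KSS,LZ}. Examples are
$b\in L^2(0,T;L^\infty)$ and, for $d\ge3$, drifts of small norm in $L^\infty(0,T;L^d)$.

\bigskip
2. It matters that the expectation is taken before the norm. The noise acts by
translations, so it produces no dissipation for $\E\|u\|_{H^{-1}}^2$. It does produce the
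dissipation $\|D\Psi\|_2^2$ for the norm of $\E[u(x)u(y)]$, and this term is the only
benefit of the noise that we use.

\bigskip
3. We have not reproved existence, which for $\dive b=0$ is \cite[Lemma 1.2]{NO}, nor the
formula $u(t)=u_0\circ X_t^{-1}$ of \cite[Proposition 2.2]{NO}, which is a statement about
the stochastic flow $X$. Neither is used above. The longer duality method of \cite{BFGM}
also gives Sobolev regularity and path-by-path uniqueness, which our argument does not.

\end{document}
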